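# When does a permutation group meet a random conjugate trivially?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diaconis, Giannelli, Guralnick, Law, Navarro, Sambale and Spink proved that two random Sylow $p$-subgroups of $S_n$ meet trivially with high probability if and only if $p$ is odd. We give a necessary and sufficient criterion for every subgroup of $S_n$ that contains $O(n)$ 3-cycles, and show that this hypothesis cannot be weakened. For pairs of soluble subgroups we obtain the sharp asymptotic lower bound $e^{-9/2}$ for the probability of trivial intersection. For Sylow subgroups we find the exact rate of decay for odd $p$, and the law of the order of the intersection to second order for $p=2$.

## 1. Introduction

Throughout, $x$ is a uniformly random element of $S_n$, and $(n)_j=n(n-1)\cdots(n-j+1)$. We write $f\ll g$ for $f=O(g)$. For $P\in\mathrm{Syl}_p(S_n)$ put
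$$f(n,p)=\Pr(P\cap P^x\ne1),\qquad \lambda(n,p)=\frac{p(p-1)\lfloor n/p\rfloor^2}{(n)_p},$$
with $\lambda(n,p)=0$ for $n<p$.

### Previous results

- The main theorem of [DGG] states that $f(n,p)\to0$ uniformly for odd $p$, and that $\liminf f(n,2)\ge1-e^{-1/2}$.
- Eberhard [E] proved $f(n,2)=1-e^{-1/2}+O(1/n)$. His proof shows that $\log_2|P\cap P^x|$ is asymptotically Poisson with mean $1/2$.
- Lisi and Sabatini [LS, Proposition 4.1] refined [DGG] so as to treat all primes simultaneously.
- Huang, Lisi, Rizzoli and Sabatini [HLRS, §3] bounded $f(n,p)$ above by an explicit sum of positive terms, the first being $(p-1)\lambda(n,p)$. They also recovered Zenkov's theorem that any two nilpotent subgroups of $S_n$, $n\ge9$, have conjugates meeting trivially.
- For general $H\le S_n$, the estimates of Kempe, Pyber and Shalev [KPS, Theorem B and §4] imply $\Pr(H\cap H^x=1)\to1$ when the minimal degree of $H$ exceeds an unspecified absolute constant.

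### New results

For $H\le S_n$, let $t_3,t_{22},t_{33}$ be the numbers of elements of $H$ that are, respectively, 3-cycles, products of two disjoint transpositions, and products of two disjoint 3-cycles. Put
$$\delta(H)=\frac{t_{22}}{n^2}+\frac{t_{33}}{n^3},\qquad \eta(H)=\delta(H)+\frac1n .$$

**Theorem A.** Fix $A\ge1$, and let $H,K\le S_n$ each contain at most $An$ 3-cycles.

1. We have $\ \delta(H)^{14}\ll_A\Pr(H\cap H^x\ne1)\ll_A\delta(H)+1/n$.
2. If $\eta(H)$ and $\eta(K)$ are sufficiently small in terms of $A$, then
$$|H\backslash S_n/K|=\frac{n!}{|H||K|}\Big(1+O_A\big(\sqrt{\eta(H)\eta(K)}\big)\Big).$$
3. For a sequence of such groups $H$ with $n\to\infty$, the following are equivalent:
   - (i) $\Pr(H\cap H^x=1)\to1$;
   - (ii) $|H\backslash S_n/H|\sim n!/|H|^2$;
   - (iii) $t_{22}=o(n^2)$ and $t_{33}=o(n^3)$.
4. The hypothesis on 3-cycles is best possible. For any $\omega(n)\to\infty$ there are groups $H\le S_n$ with $t_3\le\omega(n)n$ and $\delta(H)\to0$, but $\Pr(H\cap H^x=1)\to0$.

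Sylow $p$-subgroups have $t_3\le n$, with $\delta\le1/n$ for odd $p$ and $\delta\gg1$ for $p=2$. So the dichotomy of [DGG] is a special case.

Theorem A also shows that **every** group of minimal degree at least 7 meets a random conjugate trivially with probability $1-O(1/n)$. The number 7 is optimal: $\mathrm{Alt}(m)$ acting diagonally on $n=2m$ points has minimal degree 6 and $\delta\gg1$.

**Theorem B.** Uniformly over soluble subgroups $H,K\le S_n$,
$$\Pr(H\cap K^x=1)\ge e^{-9/2}-o(1),$$
and the constant is best possible. Moreover $|H\backslash S_n/K|\asymp n!/(|H||K|)$, and $H\cap K^x$ is an elementary abelian 2-group with probability $1-O(n^{-1/2})$. If $H$ and $K$ have odd order, then $\Pr(H\cap K^x\ne1)\ll1/n$.

**Theorem C.** Let $P\in\mathrm{Syl}_p(S_n)$ with $p\le n$, and let $\lambda=\lambda(n,p)$. The implied constants below are absolute.

1. If $p$ is odd and $\xi=(12/n)^{p-2}$, then
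$$f(n,p)=\lambda\,(1+O(\xi)),\qquad |P\backslash S_n/P|=\frac{n!}{|P|^2}\Big(1+(p-1)\lambda\,(1+O(\xi))\Big).$$
In particular $f(n,p)\sim(1-1/p)\,n^{2-p}$ for fixed odd $p$.
2. If $p=2$ and $\mu_n=\frac12+\frac{2+(-1)^n}{2n}$, then
$$\sum_{j\ge0}2^j\left|\Pr\big(|P\cap P^x|=2^j\big)-e^{-\mu_n}\frac{\mu_n^j}{j!}\right|\ll n^{-2}.$$
In particular $f(n,2)=1-e^{-\mu_n}+O(n^{-2})$ and $|P\backslash S_n/P|=\big(e^{\mu_n}+O(n^{-2})\big)\,n!/|P|^2$.

For $p=2$, the number of double cosets of size $|P|^2/2^j$ is
$$d_j=2^j\Pr(|P\cap P^x|=2^j)\,n!/|P|^2.$$
So the proportion of double cosets of maximal size tends to $1/e$, and
$$d_1/d_0=1+\frac{2+(-1)^n}{n}+O(n^{-2}).$$
This proves, for large $n$, the pattern observed in [DGG, Table 1]: the second largest size is the most frequent, narrowly ahead of the largest.

The main new ingredient is the reduction of an arbitrary permutation group in §3, together with the weighted count in §4. The only deep result used is Maróti's bound on the orders of primitive groups.

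## 2. Preliminaries

For a permutation $g$, let $s(g)$ be the size of its support and $c(g)$ its number of nontrivial cycles. Put $\ell(g)=s(g)-c(g)$, so that $\ell(g)\ge s(g)/2$. Following [KPS], for $S\subseteq S_n$ we use the sum
$$D(S)=\sum_{g\in S}|g^{S_n}|^{-1/2}.$$
Summing over conjugacy classes $\mathcal C$ gives
$$\mathbb E|S\cap T^x|=\sum_{\mathcal C}\frac{|S\cap\mathcal C||T\cap\mathcal C|}{|\mathcal C|}\le D(S)D(T).\tag{1}$$
The formula for the size of a double coset gives
$$|H\backslash S_n/K|=\frac{n!}{|H||K|}\,\mathbb E|H\cap K^x|.\tag{2}$$
A permutation of the support of $g$ that commutes with $g$ is determined by the image of one point in each cycle. Hence, with $s=s(g)$ and $c=c(g)$,
$$|g^{S_n}|\ge(n)_s\,s^{-c}\ge(n/e)^s s^{-c}.\tag{3}$$
We also use the fact that $S_m$ has at most $m^t$ elements with $s(g)\le t$.

For $0<u,v\le1$, the *weight with parameters $(u,v)$* is $w(g)=u^{s(g)}v^{\ell(g)}$. We put $w(S)=\sum_{g\in S}w(g)$. A set $\mathcal P$ of permutations is a *family of pieces* for $S$ if every element of $S$ is a product of members of $\mathcal P$ with disjoint supports. Weights multiply over disjoint supports, so
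$$w(S)\le e^{w(\mathcal P)},\qquad w(S')\le w(\mathcal Q)^r e^{w(\mathcal P)}.\tag{4}$$
Here $S'$ is the set of elements having such a factorisation with at least $r$ factors in a given subset $\mathcal Q\subseteq\mathcal P$.

**Lemma 1.** There is an absolute constant $\kappa\ge1$ with the following property. Let $U$ be a permutation group of degree $b$. Suppose that $b\le11$, or that $U$ is primitive and does not contain $\mathrm{Alt}(b)$. Then, for every $t$, at most $\kappa^t$ elements of $U$ have support size $t$.

*Proof.* We may assume $b\ge12$ and $t\ge1$. Maróti [M, Corollary 1.1] proved that such a primitive group has order less than $50b^{\sqrt b}$. So $U$ has a base $\Sigma$ of size $\beta\le\log_2|U|\ll b/\log b$.

If $s(g)=t$ and $\gamma\in U$ is uniform, then by transitivity $g$ moves on average $\beta t/b$ points of $\Sigma^\gamma$. By Markov's inequality and averaging, there is a $\gamma$ for which at least half of these elements $g$ move at most $2\beta t/b$ points of $\Sigma^\gamma$. Since $\Sigma^\gamma$ is a base, each of them is determined by a list of $\lfloor2\beta t/b\rfloor$ pairs (point, image). The total number is therefore at most $2b^{4\beta t/b}=e^{O(t)}$. ∎

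Call a group *thin* if it satisfies the conclusion of Lemma 1. A thin group of degree $b$ has order at most $(2\kappa)^b$.

## 3. Reducing an arbitrary permutation group

Let $H\le S_n$. We construct groups $G,\tilde G\le S_n$ and a $\tilde G$-invariant family of disjoint sets, called *cells*.

### Step 1: removing blocks of size two

In each $H$-orbit that has an invariant partition into pairs, fix one such partition. This includes the orbits of size 2. Call these pairs *twin pairs* and their points *twin points*. Let $E$ be the group generated by the transpositions of the twin pairs, and let $\iota$ be the product of all these transpositions. Then $H$ normalises $E$, and $EH$ centralises $\iota$.

Colour one point of each twin pair black and the other white. Let $G$ be the colour-preserving subgroup of $EH$. Then $EH=E\rtimes G$. The projection $h\mapsto\bar h$ maps $H$ onto $G$, and its kernel is a 2-group.

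Each element of order 3 in $G$ therefore lifts to an element of order 3 in $H$. The two elements act alike on the non-twin points and on the set of twin pairs. Both fix pointwise every twin pair that they stabilise. So they have the same cycle type, and
$$t_3(G)\le t_3(H),\qquad t_{33}(G)\le t_{33}(H).\tag{5}$$

### Step 2: minimal blocks

In each nontrivial $G$-orbit choose a system of minimal blocks of size at least 2, allowing the whole orbit as a block. Make the choices on black and white orbits correspond under $\iota$. The stabiliser of each block induces a primitive group on it.

A block $B$ of size 2 must consist of twin points. We merge it with $B^\iota$. The resulting sets are the initial cells. They have size at least 3 and are permuted by $G$.

Call a cell $B$ *large* if $|B|\ge12$ and its stabiliser induces at least $\mathrm{Alt}(B)$ on it. On every other cell the induced group is thin.

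Let $N\trianglelefteq G$ consist of the elements that stabilise every large cell and fix all other points. By normality, the group induced by $N$ on a large cell $B$ is either trivial or contains $\mathrm{Alt}(B)$. Call $B$ *passive* in the first case and *active* in the second.

### Step 3: passive cells

Fix a linear order on each passive cell. For $g\in G$, let $\tilde g$ agree with $g$ outside the passive cells, and let it map each passive cell $B$ to $B^g$ by the order-preserving bijection. Then $g\mapsto\tilde g$ is a homomorphism. Let $\tilde G$ be its image.

This homomorphism is injective. Indeed, if $\tilde g=1$ then $g\in N$. So $g$ is trivial on the passive cells as well, and $g=1$.

On the union of a cycle of passive cells of size $b$, the element $\tilde g$ has exactly $b$ orbits and $g$ has at most $b$. Thus $\ell(\tilde g)\le\ell(g)$. Clearly also $s(\tilde g)\le s(g)$. For every weight, therefore,
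$$w(g)\le w(\tilde g).\tag{6}$$

### Step 4: active cells

The derived subgroup $N'$ is a subdirect product of the groups $\mathrm{Alt}(B)$ with $B$ active. Scott's lemma [S] says that a subdirect product of nonabelian simple groups is a direct product of full diagonal subgroups, one for each part of a partition of the factors. (It is used similarly in [KPS, §5].) So $N'=T_1\times\cdots\times T_q$, where the $T_i$ are alternating groups with disjoint supports, permuted by $G$.

For $m\ge12$ we have $\mathrm{Aut}(\mathrm{Alt}(m))=S_m$. We may therefore identify the support of $T_i\cong\mathrm{Alt}(m)$ with a grid $[m]\times[k]$, with $T_i$ acting on the first coordinate.

The stabiliser of this grid in $G$ normalises $T_i$, so it induces a subgroup of $S_m\times S_k$. The fibres $\{a\}\times[k]$ are the classes of points with equal stabiliser in $T_i$. Hence $G$ permutes the fibres of all the grids.

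We now replace the active cells in each grid by new cells. If $3\le k\le11$, the new cells are the fibres. Otherwise the whole grid is one cell.

If $k=1$, then $T_i$ contains $m(m-1)(m-2)/3\ge m^3/4$ 3-cycles. If $k=2$, it contains that many products of two disjoint 3-cycles.

### Outcome

The group $\tilde G$ permutes the cells and fixes all other points. Each cell $B$ has size $b\ge3$. Its stabiliser in $\tilde G$ induces a subgroup of a group $U_B\le\mathrm{Sym}(B)$ of one of the following types. The inequalities follow from (5).

1. $U_B$ is the induced group itself, and is thin. It is trivial if $B$ is passive.
2. $U_B=S_b$. Over all such cells, $\sum b^3\le4t_3(H)$.
3. $U_B=S_2\wr S_m$, with $b=2m$. Over all such cells, $\sum m^3\le4t_{33}(H)$.
4. $U_B=S_m\times S_k$ acting on a grid, with $m,k\ge12$.

Define
$$\nu=n^{-2}\sum_{\text{type 3}}m^2,\qquad \varepsilon=\nu+n^{-1/2}.$$
Since $\sum m\le n/2$, we have $\nu\le1/4$. Cauchy–Schwarz gives $\nu\le\sqrt{2\delta(H)}$, so $\varepsilon\ll\sqrt{\eta(H)}$.

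Let $\Gamma_0$ be the set of transpositions lying in the groups $U_B$. Let $\Gamma=\Gamma_H$ consist of the twin transpositions and those members of $\Gamma_0$ that move no twin point. Call a permutation *plain* if it is a product, possibly empty, of disjoint members of $\Gamma$. Let $H^\circ$ be the set of elements of $H$ that are not plain.

## 4. The main estimate

In this section we assume $t_3(H)\le An$.

**Lemma 2.** Fix $L>0$, and let $n$ be large in terms of $A$ and $L$. Suppose that $L^2\sqrt\nu\le1/200$. Let $w$ be a weight whose parameters satisfy
$$\sigma:=nu^2\ge1,\qquad\theta:=uv=L/\sqrt n.$$
Then $|\Gamma_0|\ll n$, and $\tilde G$ has a family of pieces $\Gamma_0\cup\mathcal R$ with $w(\mathcal R)\ll\sigma\varepsilon$. The implied constants depend only on $A$ and $L$.

*Proof.* Put $z=u\sqrt v$. Then $w(g)\le z^{s(g)}$, $z^2\le\theta$ and $z^3\le u^2\theta$. Cells of type 2 satisfy $b\theta\ll n^{-1/6}$. Cells of type 3 satisfy $m\theta^2\le L^2\sqrt\nu\le1/200$.

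**Pieces inside one cell.** We first choose a family of pieces for each $U_B$.

*Type 1.* Take all nonidentity elements. There are at most $\kappa^2$ transpositions. The other elements have total weight at most $\sum_{t\ge3}(\kappa z)^t\ll u^2\theta$.

*Type 2.* Take all nontrivial cycles. There are at most $b^2$ transpositions. The longer cycles have total weight at most
$$\sum_{j\ge3}b^ju^jv^{j-1}\le2b^3u^3v^2\le2b^3u^2\theta.$$

*Type 3.* Take the $m$ transpositions. For each $j\ge2$, also take the elements that are supported on $j$ of the $m$ pairs and permute these pairs in a single cycle. There are at most $(2m)^j$ such elements, each with $s=2j$ and $\ell\ge2j-2$. Their total weight is at most
$$2mu^2\sum_{j\ge2}(2m\theta^2)^{j-1}\le8m^2u^2\theta^2.$$

*Type 4.* Take all nonidentity elements. The element $(\alpha,\beta)$ moves at least $\max(k\,s(\alpha),m\,s(\beta))$ points. So every nonidentity element moves at least 24 points, and at most $n^{t/12}\cdot n^{t/12}$ elements move exactly $t$ points. The total weight is at most $\sum_{t\ge24}(n^{1/6}\sqrt\theta)^t\ll n^{-2}$.

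Summing over the cells gives $|\Gamma_0|\ll n$. The other pieces chosen so far have total weight $\ll\sigma\theta+\sigma\nu+1/n\ll\sigma\varepsilon$.

For large $n$, the pieces in any one cell have total weight at most $b$. For type 2 the total is at most $b(b\theta+2b^2\theta^2)$, and the other types are immediate. By (4),
$$w(U_B)\le e^b.$$

**Pieces that move cells.** It remains to include the restrictions of elements of $\tilde G$ to cycles of cells $B=B_1,\dots,B_j$ with $j\ge2$. Given $B$, such a restriction is determined by:

- the cells $B_2,\dots,B_j$, with at most $n^{j-1}$ choices;
- the maps $B_i\to B_{i+1}$ for $i<j$, with at most $|U_B|^{j-1}$ choices;
- the return map $\rho\in U_B$.

It has $s=jb$ and $\ell=(j-1)b+\ell(\rho)$. So the total weight contributed by $B$ is at most
$$\Big(u^b\sum_{\rho\in U_B}v^{\ell(\rho)}\Big)\sum_{j\ge2}\big(n|U_B|\theta^b\big)^{j-1}.\tag{7}$$
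If $3\le b\le11$, this is $O(u^2n^{-1/2})$.

Suppose $b\ge12$. The first factor in (7) is at most $w(U_B)\le e^b$. We claim that
$$e^b|U_B|\theta^b\le n^{-3}.$$
If $b\le n^{1/5}$, the left side is at most $(eb\theta)^b\le(n^{-1/4})^{12}$.

If $b>n^{1/5}$, note that $|U_B|^{1/b}$ is at most $2\kappa$, $b$, $\sqrt{2m}$ and $n^{1/6}$ in the four types respectively. So $|U_B|^{1/b}\theta\le1/10$, and the left side is at most $(e/10)^b\le n^{-3}$. This proves the claim, and so (7) is $O(n^{-2})$.

Summing (7) over at most $n$ cells gives $O(\sigma n^{-1/2})$, as required. ∎

**Proposition 3.**

(a) For each $t$, the group $H$ has $O_{A,t}(n^{t/2})$ elements of support size $t$.

(b) If $\varepsilon$ is sufficiently small in terms of $A$, then
$$D(H)\ll_A1,\qquad D(H^\circ)\ll_A\varepsilon,\qquad D(H\setminus\{1\})\ll_A\sqrt{\eta(H)}.$$

*Proof.* Part (a) is trivial for bounded $n$, and the hypothesis of (b) forces $n$ to be large. So assume $n$ is large.

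Let $L$ and $w$ satisfy the hypotheses of Lemma 2, and let $w_0$ be the weight with parameters $(u,v/2)$. Note that $nu^2v=L\sqrt\sigma$. Put $\Lambda=C(\sqrt\sigma+\sigma\varepsilon)$ for a sufficiently large $C=C(A,L)$. We first prove
$$w_0(H)\le e^\Lambda,\qquad w_0(H^\circ)\ll\sigma\varepsilon e^\Lambda,\qquad w_0(H\setminus\{1\})\ll\sigma\sqrt{\eta(H)}\,e^\Lambda.\tag{8}$$

*First bound.* For $g\in G$ we have
$$w_0(Eg)\le(1+u^2v)^{n/2}\,w(g).\tag{9}$$
To see this, factor the left side over the cycles of $g$ on the twin pairs. A fixed pair contributes $1+u^2v/2$. A cycle of $j\ge2$ pairs contributes at most
$$2^ju^{2j}(v/2)^{2j-2}\le u^{2j}v^{2j-2},$$
which is its contribution to $w(g)$. On the non-twin points use $w_0\le w$.

Now (9), (6), (4) and Lemma 2 give the first bound in (8).

*Second bound.* If $\bar h$ is plain, then it moves no twin point, because it preserves colours. In that case $h$ is plain too. By (9), it therefore suffices to bound the weight of the non-plain elements $g\in G$. Put $Z=\exp(w(\Gamma_0)+w(\mathcal R))$. There are three cases.

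- Suppose $\tilde g$ is not a product of disjoint members of $\Gamma_0$. By (6) and (4), these $g$ have total weight at most $w(\mathcal R)Z\ll\sigma\varepsilon Z$.
- Suppose $\tilde g$ is such a product, but $g\ne\tilde g$. Then $\tilde g$ is trivial on the passive cells and $g$ is not. So $w(g)\le u^2v\,w(\tilde g)$, and the total weight is at most $\theta Z$.
- Suppose $g=\tilde g$ is such a product and moves a twin point. Since $g$ preserves colours and commutes with $\iota$, it has two distinct cycles $\tau$ and $\tau^\iota$. Choosing $\tau$ and the remaining cycles bounds the total weight by $|\Gamma_0|(u^2v)^2Z\ll\sigma Z/n$.

This proves the second bound.

*Third bound.* A plain element $h\ne1$ of $H$ has the form $\tau g$, where $\tau\in\Gamma$ and $g$ is plain and disjoint from $\tau$. Fix $g$, and suppose that $d$ transpositions $\tau$ satisfy $\tau g\in H$. The product of any two of them lies in $H$, since $\tau\tau'=(\tau g)(\tau'g)^{-1}$. Hence
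$$d(d-1)\le2t_{22}+3t_3,$$
and so $d\ll n\sqrt{\eta(H)}$.

The plain nonidentity elements of $H$ thus have total weight $\ll n\sqrt{\eta(H)}\,u^2v\,e^{w(\Gamma)}$. Since $|\Gamma|\ll n$ and $\varepsilon\ll\sqrt{\eta(H)}$, this completes the proof of (8).

*Proof of (a).* Take $L=v=1/10$ and $\sigma=1$. This is allowed because $\nu\le1/4$. Then $w_0(H)\ll_A1$, while $w_0(g)\ge20^{-t}n^{-t/2}$ whenever $s(g)=t$.

*Proof of (b).* Take $L=2e^7$. Assume $\varepsilon$ is so small that $L^2\sqrt\varepsilon\le1/200$ and $C\varepsilon\le1$. For each $2\le s\le n$, apply (8) with
$$\sigma=\max(s,L^2),\qquad u=\sqrt{\sigma/n},\qquad v=L/\sqrt\sigma.$$
Then $\sigma e^\Lambda\ll_Ae^{2s}$. If $s(g)=s$, then (3) and $\ell(g)\ge s/2$ give
$$w_0(g)=n^{-s/2}\sigma^{c(g)/2}e^{7\ell(g)}\ge e^{3s}|g^{S_n}|^{-1/2}.$$
So the elements of support size $s$ contribute $O_A(e^{-s})$, $O_A(\varepsilon e^{-s})$ and $O_A(\sqrt{\eta(H)}\,e^{-s})$ to the three sums in (b). Summing over $s$ finishes the proof. ∎

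## 5. Proofs of Theorems A and B

We need a standard Poisson approximation.

**Lemma 4.** Let $\Gamma,\Gamma'$ be graphs on $[n]$ of bounded maximum degree. Let $X$ be the number of common edges of $\Gamma$ and $\Gamma'^x$, and let $\mu=|\Gamma||\Gamma'|/\binom n2$, where $|\Gamma|$ counts edges. Then, for fixed $j$, $\Pr(X=j)=e^{-\mu}\mu^j/j!+o(1)$, uniformly in the graphs.

*Proof.* Fix $i$. The moment $\mathbb E\binom Xi$ is the sum of $\Pr(F=F'^x)$ over sets $F\subseteq\Gamma$ and $F'\subseteq\Gamma'$ of $i$ edges.

An isomorphism type with $a$ non-isolated vertices and $c$ components contributes $O(n^{2c-a})$. This is $O(1/n)$ unless the type is a matching. Matchings contribute
$$\Big(\frac{|\Gamma|^i}{i!}+O(n^{i-1})\Big)\Big(\frac{|\Gamma'|^i}{i!}+O(n^{i-1})\Big)\frac{2^i\,i!}{(n)_{2i}}=\frac{\mu^i}{i!}+O(1/n).$$
Since $\mu$ is bounded, we may apply the method of moments along subsequences on which $\mu$ converges. ∎

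### Proof of Theorem A

**Upper bounds.** If $\eta(H)$ and $\eta(K)$ are small, then (1) and Proposition 3(b) give
$$\Pr(H\cap K^x\ne1)\le\mathbb E|H\cap K^x|-1\ll_A\sqrt{\eta(H)\eta(K)}.$$
With (2), this proves part 2. It also proves the upper bound in part 1, which is trivial when $\eta(H)$ is not small.

**Lower bound.** Let $\mathcal C$ be the class of cycle type $(2,2)$ or $(3,3)$, with support size $s=4$ or $s=6$. Put $J=H\cap H^x$ and $X=|J\cap\mathcal C|$. Let $Y$ be the number of elements of $J$ of support size at most $2s$. By (1), (3) and Proposition 3(a), $\mathbb EY\ll_A1$.

Let $V$ be the union of the supports of the elements of $J\cap\mathcal C$, so that $X\le|V|^s$. For each $a\in V$ choose $g_a\in J\cap\mathcal C$ moving $a$.

If $g\in J\cap\mathcal C$ fixes $a$, then $gg_a$ moves $a$ and has support size at most $2s$. So the map $(g,a)\mapsto gg_a$ on such pairs is at most $2s$-to-one, and $X(|V|-s)\le2sY$. Since $X\le Y$,
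$$X^{1+1/s}\le X|V|\le3sY.$$
Hölder's inequality now gives
$$\Pr(X>0)\ge\frac{(\mathbb EX)^{s+1}}{(3s\,\mathbb EY)^s}\gg_A\Big(\frac{|H\cap\mathcal C|}{n^{s/2}}\Big)^{2s+2}.$$
The bracketed ratio is $O_A(1)$ by Proposition 3(a), and $2s+2\le14$. Using both classes proves the lower bound in part 1.

**Part 3.** Part 2 gives (iii)⇒(ii), formula (2) gives (ii)⇒(i), and the lower bound gives (i)⇒(iii).

**Part 4.** Fix $d\ge3$, and let $W=S_d^{\lfloor n/d\rfloor}$ be a Young subgroup. Label its factors by vectors of $\mathbb F_2^d$, as evenly as possible. Let $H\le W$ consist of the elements for which the labels of the factors carrying an odd permutation sum to zero. Then $|W:H|\le2^d$.

A product of two transpositions of $W$ lies in $H$ only if their labels agree. Therefore
$$t_3\le d^2n,\qquad t_{33}\le d^4n^2,\qquad t_{22}\le2^{-d}d^2n^2+O_d(n).$$

By Lemma 4, the number $X$ of transpositions in the Young subgroup $W\cap W^x$ is asymptotically Poisson with mean $(d-1)^2/2$. By (1), with probability $1-O_d(1/n)$ this subgroup contains no 3-cycle, and it then has order $2^X$. Its subgroup $H\cap H^x$ has index at most $4^d$, and so is nontrivial if in addition $X>2d$.

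The limiting probability that $X>2d$ tends to 1 as $d\to\infty$. Letting $d$ tend to infinity sufficiently slowly with $n$ proves part 4. ∎

### Proof of Theorem B

Let $H$ be soluble. Its 3-cycles generate a direct product of alternating groups on disjoint sets of size at most 4, so $t_3\le2n$. The quotient $G$ is soluble, so there are no large cells. Hence $\varepsilon=n^{-1/2}$, and Proposition 3(b) gives
$$D(H)\ll1,\qquad D(H^\circ)\ll n^{-1/2}.$$
The same holds for $K$.

The double coset estimate now follows from (1) and (2). In a group of odd order no nonidentity element is plain, so (1) also gives the statement about groups of odd order.

By (1), outside an event of probability at most $D(H^\circ)D(K)+D(H)D(K^\circ)\ll n^{-1/2}$, every element of $H\cap K^x$ is a product of disjoint transpositions from $\Gamma_H\cap\Gamma_K^x$. The intersection is then an elementary abelian 2-group, and it is trivial if $\Gamma_H\cap\Gamma_K^x=\emptyset$.

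Regard $\Gamma_H$ as a graph. Twin points have degree 1. Every other edge lies in a cell $B$ on which $U_B$ is primitive, soluble and contains a transposition. This forces $U_B=\mathrm{Sym}(B)$ and $|B|\le4$.

So $\Gamma_H$ and $\Gamma_K$ have maximum degree at most 3. Lemma 4 applies with
$$\mu\le(3n/2)^2\Big/\binom n2=\frac92+o(1),$$
which proves the lower bound.

For $H=K=S_4^{\lfloor n/4\rfloor}$, Lemma 4 shows that $H\cap K^x$ contains a transposition with probability $1-e^{-9/2}+o(1)$. So the constant is best possible. ∎

## 6. Proof of Theorem C

We may assume that $n$ exceeds a large absolute constant. Put $k=\lfloor n/p\rfloor$, and let $Q\cong C_p^k$ be the subgroup generated by the $p$-cycles in $P$.

### Elements outside $Q$

The group $P$ acts on a forest of complete $p$-ary trees with leaf set $[n]$. We decompose its elements as Eberhard [E] does for $p=2$.

A *piece of level $i\ge1$* is an element of $P$ that is supported below a vertex of height $i$ and permutes the children of that vertex nontrivially. Its support size is exactly $p^i$. Every element of $P$ is a product of disjoint pieces, one for each fixed vertex whose children are moved.

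There are at most $n$ pieces of level 1, and they generate $Q$. The number of pieces of level $i$ is at most $n\,p^{(p^i-1)/(p-1)}\le n2^{p^i}$.

Put $P_1=P\setminus Q$. For $p=2$, let $P_2$ be the set of elements having a piece of level at least 3, or at least two pieces of level 2. We claim that $D(P)\ll1$ and
$$D(P_1)\ll n^{4-2p}\quad(p\text{ odd}),\qquad D(P_1)\ll n^{-1},\quad D(P_2)\ll n^{-2}\quad(p=2).\tag{10}$$

Fix $2\le s\le n$, and use the weight with parameters $(z,1)$, where
$$z=(4e/n)^{1/2}s^{1/(2p)}\le4n^{-1/4}.$$
If $g\in P$ and $s(g)=s$, then $c(g)\le s/p$. So (3) gives $|g^{S_n}|^{-1/2}\le2^{-s}w(g)$.

The pieces of level 1 have total weight at most $nz^p\le4e\sqrt s$. The higher pieces have total weight
$$\beta\ll n(2z)^{p^2}=n(16e/n)^{p^2/2}s^{p/2}.$$
For $p=2$ this gives $\beta\ll s/n$. The pieces of level at least 3 then have total weight $\ll n(2z)^8\ll s^2/n^3$.

For odd $p$, using $s\le n$,
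$$\beta\ll n^{4-2p}\cdot(16e)^{p^2/2}n^{-(p-2)(p-3)/2}\ll n^{4-2p}.$$
The last bound is uniform in $p$, because $(p-2)(p-3)\ge6p^2/25$ for $p\ge5$.

Now apply (4) and sum over $s$. The claim follows because $\sum_s s^2\,2^{-s}e^{4e\sqrt s}$ converges.

### The intersection $Q\cap Q^x$

Let $X$ be the number of subgroups generated by a $p$-cycle that lie in both $Q$ and $Q^x$. Every cycle of an element of $Q$ lies in $Q$, so $|Q\cap Q^x|=p^X$.

Exactly $p(p-1)$ bijections between the supports of two such subgroups conjugate one to the other. Counting as in [DGG, §3], we get
$$\mathbb E(X)_i=\frac{(k)_i^2\,(p(p-1))^i}{(n)_{ip}}=\prod_{a=0}^{i-1}\lambda(n-ap,p)\tag{11}$$
for $i\le k$. For $i>k$ both the moment and the product vanish.

### Odd $p$

From the definition, $\lambda\ge n^{2-p}/8$, and $\lambda(m,p)\le1/(m-2)_{p-2}$ for $m\ge p$. It follows that
$$(p-1)\lambda(m,p)\le2\quad\text{for all }m,\qquad(p-1)\lambda(n-p,p)\le\xi.$$
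The second inequality is trivial if $n<2p$. Otherwise use $p-1\le2^{p-2}$ and
$$(n-p-2)_{p-2}\ge\big((n/2-2)/e\big)^{p-2}\ge(n/6)^{p-2}.$$

Bonferroni's inequalities and (11) now give $\Pr(X>0)=\lambda(1+O(\xi))$. Also by (11),
$$\mathbb E\,p^X=\sum_{i\ge0}\frac{(p-1)^i\,\mathbb E(X)_i}{i!}=1+(p-1)\lambda\,(1+O(\xi)).$$
Finally, (1) and (10) give
$$0\le\mathbb E\big(|P\cap P^x|-p^X\big)\le2D(P_1)D(P)\ll n^{4-2p}\ll\lambda\xi.$$
Part 1 follows from Markov's inequality and (2).

### The prime 2

Let $R=\log_2|P\cap P^x|$, and let $\varphi$ be any function with $|\varphi(j)|\le2^j$. Write $\Delta\varphi(j)=\varphi(j+1)-\varphi(j)$, and put
$$\Phi(\mu)=\sum_{j\ge0}\varphi(j)e^{-\mu}\frac{\mu^j}{j!}=\sum_{i\ge0}\Delta^i\varphi(0)\frac{\mu^i}{i!}.$$
Since $|\Delta^i\varphi(0)|\le3^i$, both $\Phi'$ and $\Phi''$ are bounded on $[0,1]$, uniformly in $\varphi$. It suffices to prove
$$\mathbb E\varphi(R)=\Phi(\mu_n)+O(n^{-2}),$$
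since we may then take $\varphi(j)=\pm2^j$ with suitable signs.

**Main term.** For $m\ge2$, $\lambda(m,2)$ equals $m/(2(m-1))$ if $m$ is even and $(m-1)/(2m)$ if $m$ is odd. So (11) gives $\mathbb E(X)_i=\lambda^i+O(i^2/n^2)$ for $i\le n/4$. The same holds for $i>n/4$, because both quantities lie in $[0,1]$. Newton's formula $\varphi(X)=\sum_i\Delta^i\varphi(0)\binom Xi$ then yields
$$\mathbb E\varphi(X)=\Phi(\lambda)+O(n^{-2}).\tag{12}$$

**Special elements.** Call a permutation *special of the first kind* if it is a level 2 piece of $P$ lying in $Q^x$. Call it *special of the second kind* if it is a level 2 piece of $P^x$ lying in $Q$. Let $Y$ be the number of special elements. Let $J\le P\cap P^x$ be generated by them and by $Q\cap Q^x$.

The transpositions in $Q$ and those in $Q^x$ form two matchings. A special element is a double transposition whose support is a 4-cycle component of their union. Each such component carries at most one special element of each kind, and these are distinct and commute. So $J$ is elementary abelian of order $2^{X+Y}$, with the common transpositions and the special elements as a basis.

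Call an element of $P\cap P^x$ *bad* if it lies in $P_2\cup P_2^x\cup(P_1\cap P_1^x)$. By (1) and (10), the expected number of bad elements is $O(n^{-2})$. We make two observations.

- *Every element $g\in P\cap P^x$ that is not bad lies in $J$.* Such a $g$ lies in $Q$ or $Q^x$, say in $Q^x$. Its pieces in $P$ have level at most 2. They are products of cycles of $g$, so they lie in $Q^x$, and hence in $J$.
- *Every element of $J$ involving at least two special basis elements is bad.* Special elements of the second kind lie in $Q$. So each basis element of the first kind that is involved gives a separate level 2 piece in $P$. The same holds for the second kind and $P^x$.

Let $\mathcal E$ be the event that $P\cap P^x\ne J$ or $Y\ge2$. On $\mathcal E$, at least a quarter of the elements of $P\cap P^x$ are bad. Hence $\mathbb E[2^R\mathbf 1_{\mathcal E}]\ll n^{-2}$.

Off $\mathcal E$ we have $\varphi(R)=\varphi(X)+Y\Delta\varphi(X)$. On $\mathcal E$ both sides are $O(2^R)$, because $X+Y\le R$. Therefore
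$$\mathbb E\varphi(R)=\mathbb E\varphi(X)+\mathbb E[Y\Delta\varphi(X)]+O(n^{-2}).\tag{13}$$

**Correction term.** The group $P$ has $2\lfloor n/4\rfloor$ pieces of level 2 and order 2. Each lies in $Q^x$ with probability
$$8\binom k2\Big/(n)_4=n^{-2}\big(1+O(1/n)\big).$$
Conditional on this event, the matching of $Q^x$ on the other $n-4$ points is a uniform maximum matching. So $X$ then has the distribution it has in degree $n-4$.

The two kinds of special element contribute equally, by symmetry. Applying (12) in degree $n-4$ to the function $\Delta\varphi/3$, we obtain
$$\mathbb E[Y\Delta\varphi(X)]=\Phi'(\lambda)/n+O(n^{-2}).$$

Substituting this and (12) into (13), and using Taylor's theorem, gives
$$\mathbb E\varphi(R)=\Phi(\lambda+1/n)+O(n^{-2}).$$
Since $\lambda+1/n=\mu_n+O(n^{-2})$, this proves the main estimate in part 2. The formula for $f(n,2)$ is its term $j=0$, and the double coset formula follows from (2). ∎

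## References

- **[DGG]** P. Diaconis, E. Giannelli, R. M. Guralnick, S. Law, G. Navarro, B. Sambale and H. Spink, *On the number and sizes of double cosets of Sylow subgroups of the symmetric group*, arXiv:2504.01149.
- **[E]** S. Eberhard, *Intersections of Sylow 2-subgroups in symmetric groups*, arXiv:2506.11609.
- **[HLRS]** H. Y. Huang, F. Lisi, A. Rizzoli and L. Sabatini, *Sylow synchronization in finite groups: the good case*, arXiv:2609.28403.
- **[KPS]** J. Kempe, L. Pyber and A. Shalev, *Permutation groups, minimal degrees and quantum computing*, arXiv:quant-ph/0607204.
- **[LS]** F. Lisi and L. Sabatini, *Sylow subgroups for distinct primes and intersection of nilpotent subgroups*, arXiv:2505.21222.
- **[M]** A. Maróti, *On the orders of primitive groups*, J. Algebra 258 (2002), 631–640.
- **[S]** L. L. Scott, *Representations in characteristic p*, Proc. Sympos. Pure Math. 37 (1980), 319–331.
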